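\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem*{thmC}{Theorem C}
\newtheorem*{thmP}{Theorem P}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{df}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\sm}{\mathcal{S}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title[Reconstruction of Domains from Moments]{Convergence and Divergence of Pad\'e Reconstruction of Planar Domains from Their Moments}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\Omega$ be a Jordan domain whose boundary has zero area, and let $\Omega_n$ be the algebraic sets computed from its moments by the exponential transform algorithm of Gustafsson, He, Milanfar, and Putinar, in its diagonal Pad\'e form. We prove that $\Omega_n$ tends to $\Omega$ in area as $n\to\infty$ outside a set of integers whose reciprocals have a finite sum. No exceptional set is needed when the Schwarz function of the boundary is multi-valued in $\Omega$. This yields convergence of the algorithm for polygons and for all Jordan domains with piecewise algebraic boundary. In general the exceptional set cannot be removed: for a generic $C^\infty$ domain, every measurable subset of $\Omega$ is the limit of a subsequence of the $\Omega_n$.
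\end{abstract}

\subjclass[2020]{41A21, 44A60, 47B20, 30E10}
\keywords{exponential transform, moment problem, Pad\'e approximation, quadrature domains, hyponormal operators, Schwarz function.}

\maketitle

\section*{List of Symbols}

\noindent
\begin{tabular}{p{2.2cm} l}
{\bf Sets}: &\\
$\Omega$, $\Omega_n$ & bounded open set and its $n$-th reconstruction\\
$O$ & unbounded component of $\C\setminus\overline\Omega$\\
$\D$ & open unit disk\\
$|X|$, $X\triangle Y$ & area and symmetric difference\\
$\sm$ & conformal maps of $\D$ onto smooth Jordan domains\\
{\bf Functions}: &\\
$f$, $E$, $H$ & Cauchy, exponential, and interior exponential transforms of $\Omega$\\
$P_n$, $Q_n$ & polynomials defining the Pad\'e approximant to $E$\\
$S$ & Schwarz function\\
{\bf Vectors}: &\\
$T$, $\xi$ & operator and vector attached to $\Omega$ (Theorem C)\\
$\gamma_z$ & solution of least norm to $(z-T)\gamma=\xi$\\
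$k_z$ & eigenvector $\partial_{\bar z}\gamma_z$ of $T$, $z\in\Omega$\\
$e_n$ & unit vector in the direction of $P_n(T)\xi$
\end{tabular}

\section{Introduction}

Recovering a shape from finitely many of its moments is a classical inverse problem, which arises in tomography and in geophysics. On the line, Markov solved it by exponentiating the generating series of the moments, an operation that turns a finite union of intervals into a rational function. The planar counterpart of this operation came from the theory of hyponormal operators \cite{CP74,Cl84,MP89}. Putinar \cite{Pu96} showed that quadrature domains then play the part of unions of intervals.

On this basis Gustafsson, He, Milanfar, and Putinar \cite{GHMP00} proposed a reconstruction algorithm, which was recast in \cite{Pu02} as diagonal Pad\'e approximation in two variables; see also \cite{GP07,GP17}. From the moments of $\Omega$ up to order $n$ it produces a real polynomial, and the set $\Omega_n$ where this polynomial is negative is taken as an approximation to $\Omega$. The algorithm recovers a quadrature domain exactly after finitely many steps. For other domains, the rational approximants converge to the exponential transform outside the convex hull of $\Omega$, the ellipse can be computed explicitly, and there is a body of numerical experiments \cite{GHMP00,Pu02,GP17}. Other reconstruction methods have been justified for domains with algebraic boundary of known degree \cite{LP15} and, through Bergman polynomials, for unions of smooth Jordan domains \cite{GPSS09}.

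These results leave open whether $\Omega_n$ converges to $\Omega$, and we know of no earlier theorem to this effect, even for polygons. The obstacle is that the sign of the approximant must be determined \emph{inside} $\Omega$. Its poles lie there, and the function being approximated vanishes identically there, so that approximation alone says nothing about the sign. The present paper answers the question. For a Jordan domain whose boundary has zero area, convergence always takes place along a set of indices of density one. It takes place along all indices when the Schwarz function is multi-valued, and it fails for a generic smooth domain. The last two statements resemble the situation in one variable, where Pad\'e approximants converge in capacity for functions with branch points \cite{St97} but may diverge for entire functions \cite{Wa74}.

The paper is organized as follows. In Section~\ref{sec:rec} we describe the algorithm and state the general convergence result, Theorem~\ref{thm:main}. Sections~\ref{sec:sch} and~\ref{sec:gen} contain the statements on full convergence and on divergence (Theorems~\ref{thm:multi} and~\ref{thm:gen}). The proofs are in Section~\ref{sec:proofs}. We show that at every point of $\Omega$ missed by $\Omega_n$ a certain rational function of degree $n$ approximates the Cauchy transform of $\Omega$, with an error bounded by the $n$-th term of a square-summable sequence. Since the Cauchy transform is not holomorphic in $\Omega$, an error much smaller than $n^{-1/2}$ can occur only on a set of small area (Proposition~\ref{prop:area}). Multi-valuedness forces the square-summable sequence to decay geometrically. The divergent examples come from a fixed point argument that lets us nearly prescribe the Pad\'e denominator inside the domain. The appendix, Section~\ref{sec:op}, collects the operator theory and the perturbation lemma that are used in the proofs.

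\section{Reconstruction from Moments}
\label{sec:rec}

Let $\Omega\subset\C$ be a non-empty bounded open set and let $O$ be the unbounded component of $\C\setminus\overline\Omega$. The \emph{Cauchy transform} and the \emph{exponential transform} of $\Omega$ are
\[
f(z):=\frac1\pi\int_\Omega\frac{dA(s)}{z-s},\qquad
E(z,w):=\exp\left\{-\frac1\pi\int_\Omega\frac{dA(s)}{(s-z)(\bar s-\bar w)}\right\},
\]
where $dA$ is the area measure and $E(z,z):=0$ if the integral diverges. The function $f$ is continuous in $\C$ and holomorphic in $O$, and $f(z)-\bar z$ is holomorphic in $\Omega$. For large $z,w$ write
\[
E(z,w)=1-\sum_{j,l\geq0}\frac{b_{jl}}{z^{j+1}\bar w^{l+1}}.
\]
The numbers $b_{jl}$ with $j,l\leq n$ are polynomials in the moments $\int_\Omega s^j\bar s^l\,dA$ with $j,l\leq n$. Suppose that the matrix $[b_{jl}]_{j,l<n}$ is invertible. The algorithm consists of three steps.
\begin{itemize}
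\item[(i)] Find the monic polynomial $P_n(z)=\sum_{j\leq n}c_jz^j$ such that $\sum_jc_jb_{jl}=0$ for $0\leq l<n$.
\item[(ii)] Let $Q_n(z,w)$ be the sum of those terms in the expansion of $P_n(z)\overline{P_n(w)}E(z,w)$ at infinity that carry non-negative powers of both $z$ and $\bar w$.
\item[(iii)] Put $\Omega_n:=\{z:~Q_n(z,z)<0\}$.
\end{itemize}
The quotient $Q_n(z,w)/(P_n(z)\overline{P_n(w)})$ is the diagonal Pad\'e approximant to $E$ \cite{Pu02}. We consider only this choice of the denominator.

Recall that $\Omega$ is a \emph{quadrature domain} if $f$ agrees with a rational function on $\C\setminus\Omega$ \cite{AS76}. The following is known \cite{Pu96,GHMP00}.

\begin{thmP}
One of the matrices $[b_{jl}]_{j,l\leq d}$ is singular if and only if $\Omega$ is a quadrature domain, up to a set of zero area. For the least such $d$ it holds that $|\Omega_d\triangle\Omega|=0$.
\end{thmP}

In that case we say that the algorithm \emph{terminates}. Otherwise $\Omega_n$ is defined for all $n$.

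\begin{thm}
\label{thm:main}
Let $\Omega$ be a bounded open set for which the algorithm does not terminate. Then
\begin{equation}
\label{eq:outer}
\lim_{n\to\infty}|\Omega_n\cap O|=0,
\end{equation}
and for every compact set $L\subset\Omega$ it holds that
\begin{equation}
\label{eq:inner}
\sum_{n\geq1}\frac{|L\setminus\Omega_n|^2}{n}<\infty.
\end{equation}
\end{thm}

No regularity of the boundary is assumed. In \eqref{eq:outer} one cannot replace $O$ by $\C\setminus\Omega$. Indeed, for the annulus $\rho<|z|<1$ one finds $b_{jl}=\delta_{jl}(1-\rho^2)\rho^{2j}$, and the $\Omega_n$ are disks increasing to $\D$. When there are no holes we obtain the following.

\begin{cor}
\label{cor:dens}
Let $\Omega$ be as in Theorem~\ref{thm:main}, and assume that $\C\setminus(\Omega\cup O)$ has zero area. Then there is a set $\mathcal N\subset\N$ with $\sum_{n\in\mathcal N}1/n<\infty$, hence of density zero, such that
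\[
|\Omega_n\triangle\Omega|\to0\quad\text{as}\quad n\to\infty,\quad n\notin\mathcal N.
\]
Moreover, if $n(N)$ maximizes $|\Omega_n|$ over $N/2<n\leq N$, then $|\Omega_{n(N)}\triangle\Omega|\to0$ as $N\to\infty$.
\end{cor}

Thus good indices can be selected from the data. The proof of Theorem~\ref{thm:main} rests on the next estimate.

\begin{prop}
\label{prop:area}
For each compact $L\subset\Omega$ there is a constant $c$ such that
\[
\big|\{z\in L:~|r(z)-f(z)|\leq\epsilon\}\big|\leq c\,\epsilon\sqrt n
\]
for all $\epsilon\geq0$, $n\geq1$, and all rational functions $r$ of degree at most $n$.
\end{prop}

\section{Domains with Multi-Valued Schwarz Function}
\label{sec:sch}

Let $V$ be a disk such that $V\cap\partial\Omega$ is an analytic arc dividing $V$ into two domains, one contained in $\Omega$ and the other in $O$. We call $V\cap\partial\Omega$ a \emph{free arc}. We always take $V$ so small that the \emph{Schwarz function} of the arc, that is, the holomorphic function $S$ equal to $\bar z$ on it, is defined in $V$.

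\begin{df}
\label{df:multi}
A branch of the Schwarz function is a germ obtained from the Schwarz function of some free arc by analytic continuation along a path in $\Omega$ starting in $V\cap\Omega$. We say that the Schwarz function is multi-valued if every component of $\Omega$ contains a point at which there are two distinct branches.
\end{df}

The two branches may come from one arc, as for an ellipse, or from two arcs, as for a polygon. In particular, a Jordan domain satisfies Definition~\ref{df:multi} as soon as its boundary has one corner formed by two transversal analytic curves. The rest of the boundary may be arbitrary.

\begin{thm}
\label{thm:multi}
Let $\Omega$ be as in Theorem~\ref{thm:main} and have a multi-valued Schwarz function. Then
\[
\limsup_{n\to\infty}|L\setminus\Omega_n|^{1/n}<1
\]
for every compact $L\subset\Omega$. If $\C\setminus(\Omega\cup O)$ has zero area, then $|\Omega_n\triangle\Omega|\to0$ as $n\to\infty$.
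\end{thm}

\begin{cor}
\label{cor:alg}
Let $\Omega$ be a Jordan domain whose boundary is contained in a real algebraic curve, possibly reducible. Then either the algorithm terminates, or $|\Omega_n\triangle\Omega|\to0$ as $n\to\infty$.
\end{cor}

\section{Generic Smooth Domains}
\label{sec:gen}

Denote by $\sm$ the set of functions $\psi\in C^\infty(\overline\D)$ that are holomorphic in $\D$, injective on $\overline\D$, and have a non-vanishing derivative on $\overline\D$. With the $C^\infty$ topology, $\sm$ is an open subset of a Fr\'echet space and therefore a Baire space.

\begin{thm}
\label{thm:gen}
For all $\psi$ in a dense $G_\delta$ subset of $\sm$, the domain $\Omega=\psi(\D)$ has the following property. The algorithm does not terminate, and
\[
\liminf_{n\to\infty}|\Omega_n\triangle X|=0\quad\text{for every measurable set}\quad X\subset\Omega.
\]
\end{thm}

For instance, there are strictly convex $C^\infty$ domains, arbitrarily close to a disk, for which $|\Omega_n|\to0$ along a subsequence. By \eqref{eq:outer}, only subsets of $\Omega$ can occur as limits, so the divergence is the worst possible. The use of Runge's and Baire's theorems in the proof follows the theory of universal Taylor series \cite{Ne96}.

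\section{Proofs}
\label{sec:proofs}

We use the operator $T$, the vectors $\xi,\gamma_z,k_z$, and the kernel $H$ from Section~\ref{sec:op}. Scalar products are linear in the first entry.

\subsection{Proof of Proposition~\ref{prop:area}}

Put $\rho:=n^{-1/2}$ and $u:=r-f$. It is enough to treat $0<\epsilon<\rho$. Fix $\eta\in C_0^\infty(\Omega)$ with $0\leq\eta\leq1$ and $\eta=1$ on $L$.

We begin with a signed count of preimages, of the kind used for the equation $r(z)=\bar z$ in \cite{KN06}. Let $g$ and $f_g$ be the convolutions of the indicator of $\Omega$ and of $f$ with a non-negative radial mollifier. Then $\partial_{\bar z}f_g=g$ and $\int g^2dA\leq|\Omega|$. Since $f$ is harmonic in $\Omega$, we have $f_g=f$ near the support of $\eta$ if the mollifier has small support. The function $u_g:=r-f_g$ is a smooth self-map of the Riemann sphere, homotopic to $r$ through $r-\tau f_g$, $0\leq\tau\leq1$. Hence
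\[
\int_\C\frac{\rho^2\,(|\partial_zu_g|^2-g^2)}{(|u_g|^2+\rho^2)^2}\,dA=\pi\deg r\leq\pi n.
\]
As $|\nabla u_g|^2=2(|\partial_zu_g|^2+g^2)$, it follows that
\begin{equation}
\label{eq:degree}
\int\frac{\eta\,|\nabla u|^2}{(|u|^2+\rho^2)^2}\,dA\leq\frac{2\pi n}{\rho^2}+\frac{4|\Omega|}{\rho^4}.
\end{equation}

Define $\Psi$ by $\Psi(0)=0$ and
\[
\Psi'(s)=s/\epsilon\ \text{ on }[0,\epsilon],\qquad \Psi'(s)=1\ \text{ on }[\epsilon,\rho],\qquad\Psi'(s)=(\rho/s)^3\ \text{ on }[\rho,\infty).
\]
Then $0\leq\Psi\leq3\rho/2$. The function $\Psi(|u|)$ has a locally Lipschitz gradient in $\Omega$. This includes the poles of $u$, near which it differs from $-\rho^3/(2|u|^2)$ by a constant. The Hessian of $w\mapsto\Psi(|w|)$ has eigenvalues $\Psi''(|w|)$ and $\Psi'(|w|)/|w|$. Off its poles, $u$ is harmonic in $\Omega$ and $|\nabla u|^2\geq2$, because $\partial_{\bar z}u=-1$. In particular, the level sets of the real analytic function $|u|^2$ have zero area. Therefore, almost everywhere in $\Omega$,
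\[
\Delta\Psi(|u|)\geq
\begin{cases}
2/\epsilon, & |u|\leq\epsilon,\\
0, & \epsilon<|u|\leq\rho,\\
-12\rho^3|\nabla u|^2/(|u|^2+\rho^2)^2, & |u|>\rho.
\end{cases}
\]
We multiply by $\eta$, integrate by parts, and use \eqref{eq:degree} to get
\[
\frac2\epsilon\,\big|L\cap\{|u|\leq\epsilon\}\big|\leq\frac{3\rho}2\int|\Delta\eta|\,dA+24\pi n\rho+\frac{48|\Omega|}\rho.
\]
The right-hand side is at most a constant times $\sqrt n$. \qed

\subsection{Proof of Theorem~\ref{thm:main} and Corollary~\ref{cor:dens}}

We first recall the operator form of the approximant \cite{Pu02}. Since $b_{jl}=\ip{T^j\xi}{T^l\xi}$, the vector $P_n(T)\xi$ is orthogonal to
\[
\mathcal K_n:=\operatorname{span}\{\xi,T\xi,\ldots,T^{n-1}\xi\}.
\]
For $z\in\C$ with $P_n(z)\neq0$ set
\begin{equation}
\label{eq:xn}
x_n(z):=\frac1{P_n(z)}\,\frac{P_n(z)-P_n(T)}{z-T}\,\xi\in\mathcal K_n,
\end{equation}
where the second fraction is a polynomial in $z$ and $T$. The polynomial part of $P_n(z)\gamma_z$ at infinity is $P_n(z)x_n(z)$. So \eqref{eq:gram} gives $Q_n(z,z)=|P_n(z)|^2(1-\|x_n(z)\|^2)$. Thus, disregarding the zeros of $P_n$,
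\begin{equation}
\label{eq:crit}
z\in\Omega_n\quad\text{if and only if}\quad\|x_n(z)\|>1.
\end{equation}
If the algorithm does not terminate, then $h_n:=\|P_n(T)\xi\|>0$ and the vectors $e_n:=P_n(T)\xi/h_n$ are orthonormal. It holds that
\begin{equation}
\label{eq:res}
(z-T)x_n(z)=\xi-t_n(z)e_n,\qquad t_n:=h_n/P_n.
\end{equation}
We put
\[
r_n(z):=\ip{x_n(z)}\xi,\qquad\Gamma_n(z):=\ip{\gamma_z}{e_n},\qquad\kappa_n(z):=\ip{k_z}{e_n}.
\]
Here $r_n$ is rational of degree at most $n$, $\Gamma_n$ is holomorphic in $O$, and $\kappa_n$ is holomorphic in $\Omega$.

\begin{lem}
\label{lem:key}
For each compact $L\subset\Omega$ there is a constant $c$ such that
\[
|L\setminus\Omega_n|\leq c\sqrt n\,\max_L|\kappa_n|,\qquad n\geq1.
\]
\end{lem}

\begin{proof}
Let $z\in L\setminus\Omega_n$, $P_n(z)\neq0$, and put $y:=x_n(z)-\gamma_z$. By \eqref{eq:res}, $(z-T)y=-t_n(z)e_n$. Since $|z|\leq\|T\|$, this gives $|t_n(z)|\leq2\|T\|\|y\|$. By Lemma~\ref{lem:k} we have $\|\gamma_z\|=1$ and
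\[
\ip y{\gamma_z}=\ip{(z-T)y}{k_z}=-t_n(z)\overline{\kappa_n(z)}.
\]
Hence \eqref{eq:crit} yields
\[
0\geq\|x_n(z)\|^2-1=\|y\|^2+2\re\ip y{\gamma_z}\geq\|y\|^2-4\|T\|\,\|y\|\,|\kappa_n(z)|.
\]
So $\|y\|\leq4\|T\||\kappa_n(z)|$. As $\ip{\gamma_z}\xi=f(z)$, we conclude that
\[
|r_n(z)-f(z)|=|\ip y\xi|\leq4\|T\|\,\|\xi\|\max_L|\kappa_n|.
\]
It remains to apply Proposition~\ref{prop:area}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $L'\subset\Omega$ be a compact neighborhood of $L$. By the mean value inequality and Bessel's inequality,
\[
\sum_n\max_L|\kappa_n|^2\leq c\int_{L'}\sum_n|\kappa_n|^2dA\leq c\int_{L'}\|k_z\|^2dA(z)<\infty.
\]
Together with Lemma~\ref{lem:key}, this proves \eqref{eq:inner}.

For \eqref{eq:outer} we use $\Gamma_n$ as a function of the second kind, as is customary for orthogonal polynomials \cite{ST92}. If $q$ is a polynomial of degree at most $n$ and $z\in O$, then $(q(z)-q(T))\gamma_z\in\mathcal K_n$. Hence
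\begin{equation}
\label{eq:second}
q(z)\Gamma_n(z)=\ip{(z-T)^{-1}q(T)\xi}{e_n}.
\end{equation}
For $q=P_n$ this reads $P_n\Gamma_n=h_nm_n$, where $m_n(z):=\ip{(z-T)^{-1}e_n}{e_n}$. The functions $m_n$ are locally uniformly bounded in $O$, and $zm_n(z)\to1$ as $z\to\infty$, uniformly in $n$. So every subsequence has a further subsequence along which $m_n\to m\not\equiv0$ locally uniformly in $O$.

Let $z\in O$ with $m(z)\neq0$. Since $\Gamma_n(z)\to0$ by Bessel's inequality, we get $t_n(z)=\Gamma_n(z)/m_n(z)\to0$ along this subsequence. Then $x_n(z)\to\gamma_z$ by \eqref{eq:res}. As $\|\gamma_z\|^2=1-E(z,z)<1$, the point $z$ eventually lies outside $\Omega_n$.

Finally, the scalar product of \eqref{eq:res} with $x_n(z)$ gives $(|z|-\|T\|)\|x_n(z)\|\leq\|\xi\|$. Thus all the $\Omega_n$ lie in one disk, and \eqref{eq:outer} follows by dominated convergence.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:dens}]
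By \eqref{eq:outer}, $|\Omega_n\setminus\Omega|\to0$. Let $\mathcal N_j:=\{n:|\Omega\setminus\Omega_n|>1/j\}$. Applying \eqref{eq:inner} to a set $L$ with $|\Omega\setminus L|<1/(2j)$, we see that $\sum_{n\in\mathcal N_j}1/n<\infty$. Remove finitely many elements from $\mathcal N_j$ to make this sum less than $2^{-j}$, and let $\mathcal N$ be the union of the resulting sets. This proves the first claim.

For large $N$ the interval $(N/2,N]$ contains an integer outside $\mathcal N$. Hence $\liminf|\Omega_{n(N)}|\geq|\Omega|$. The second claim now follows from the identity
\[
|\Omega_n\triangle\Omega|=|\Omega|-|\Omega_n|+2|\Omega_n\setminus\Omega|.\qedhere
\]
\end{proof}

\subsection{Proof of Theorem~\ref{thm:multi} and Corollary~\ref{cor:alg}}

We say that a sequence of functions \emph{decays geometrically} on a set if its supremum norms there are $O(\lambda^n)$ for some $\lambda<1$. Suppose that a sequence of holomorphic functions is locally uniformly bounded in a domain and decays geometrically on some disk. By the two-constants theorem, it then does so on every compact subset of the domain. We refer to this fact as \emph{propagation}.

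\begin{proof}[Proof of Theorem~\ref{thm:multi}]
Let $V\cap\partial\Omega$ be a free arc with Schwarz function $S$, and take a small closed disk $V'\subset V\cap O$. By Runge's theorem there is a polynomial $\theta$ with $|\theta|\geq1$ on $V'$ and $|\theta|<1/2$ on $\overline\Omega$. The spectral radius of $\theta(T)$ is then less than $1/2$. Taking $q=\theta^{\lfloor n/\deg\theta\rfloor}$ in \eqref{eq:second}, we find that $\Gamma_n$ decays geometrically on $V'$.

By Lemma~\ref{lem:k}, the functions $\kappa_n$ and $Y_n(z):=\ip{\gamma_z-\bar zk_z}{e_n}$ are holomorphic and locally uniformly bounded in $\Omega$. By Lemma~\ref{lem:cont}, the restrictions of $\Gamma_n$ to $V\cap O$ extend to a locally uniformly bounded sequence of holomorphic functions in $V$, equal to $Y_n+S\kappa_n$ in $V\cap\Omega$. We apply propagation in $V$ and then along finite chains of disks in $\Omega$. It follows that, for every branch $S_1$ of the Schwarz function, $Y_n+S_1\kappa_n$ decays geometrically near the point where this branch is defined.

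If $S_1\neq S_2$ are two branches at the same point, then $(S_1-S_2)\kappa_n$ decays geometrically near that point. So $\kappa_n$ does on a closed disk where $S_1-S_2$ has no zeros. Each component of $\Omega$ contains such a disk, and $L$ meets only finitely many components. By propagation, $\kappa_n$ decays geometrically on $L$. Lemma~\ref{lem:key} now gives the first claim. The second follows from the first and \eqref{eq:outer}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:alg}]
All but finitely many points of $\partial\Omega$ lie on free arcs. Their Schwarz functions satisfy one polynomial equation $\mathcal P(z,S(z))=0$. Hence they continue analytically along all paths avoiding a finite set $Z$, with at most power growth near $Z$.

If the Schwarz function is multi-valued, we are done by Theorem~\ref{thm:multi}. Otherwise its branches form a single holomorphic function $S$ in $\Omega\setminus Z$. Consider the function equal to $f$ off $\Omega$ and to $f(z)-\bar z+S(z)$ in $\Omega\setminus Z$. It is continuous across the free arcs, and therefore holomorphic off a finite set. It has at most power growth near this set and vanishes at infinity, so it is rational. Thus $\Omega$ is a quadrature domain, and the algorithm terminates by Theorem~P.
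\end{proof}

\subsection{Proof of Theorem~\ref{thm:gen}}

Let $A$ be a finite union of squares with rational vertices and let $\ell\in\N$. Denote by $\mathcal U(A,\ell)$ the set of $\psi\in\sm$ for which $\Omega=\psi(\D)$ has the following property: for some $n\geq\ell$ the matrix $[b_{jl}]_{j,l\leq n}$ is invertible and
\[
|(\Omega_n\triangle A)\cap\Omega|<1/\ell.
\]
This set is open. Indeed, the coefficients of $Q_n$ depend continuously on $\psi$, and the zero set of the non-zero polynomial $Q_n(z,z)$ has zero area.

\begin{lem}
\label{lem:dense}
The set $\mathcal U(A,\ell)$ is dense in $\sm$.
\end{lem}

The lemma implies the theorem. The intersection of all the sets $\mathcal U(A,\ell)$ is a dense $G_\delta$, and for $\psi$ in this intersection the algorithm does not terminate. Every measurable $X\subset\Omega$ can be approximated in area by the sets $A$, while $|\Omega_n\setminus\Omega|\to0$ by \eqref{eq:outer}.

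\begin{proof}[Proof of Lemma~\ref{lem:dense}]
It suffices to approximate a map $\psi_*$ that is univalent in a neighborhood of $\overline\D$. Let $\Omega_*:=\psi_*(\D)$ and let $f_*$ be its Cauchy transform. Fix a closed Jordan region $L\subset\Omega_*$ with smooth boundary such that $|\Omega_*\setminus L|<1/(2\ell)$. All the domains below are taken so close to $\Omega_*$, in the sense of $\sm$, that they contain $L$ and satisfy the same inequality.

\smallskip
\emph{Step 1: a quadrature domain.} The restriction of $f_*$ to the exterior of $\Omega_*$ extends holomorphically across the analytic curve $\partial\Omega_*$. Fix $\zeta_*\in\partial\Omega_*$. By Runge's theorem there is a rational function
\[
F(z)=\sum_{j=1}^d\frac{c_j}{z-\alpha_j},\qquad c_j\neq0,\quad\alpha_j\in\Omega_*\setminus L\ \text{ distinct},
\]
that is as close as we wish to this extension on a fixed neighborhood of $\overline\C\setminus\Omega_*$, and to the holomorphic function $f_*(z)-\bar z+\bar\zeta_*$ on $L$. After a small change of $c_1$ we may assume that $\sum c_j=|\Omega_*|/\pi$.

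By Lemma~\ref{lem:inv} there is a domain $\Omega^0$ with analytic boundary, close to $\Omega_*$, whose Cauchy transform $f^0$ equals $F$ off $\Omega^0$. The function $f^0$ is uniformly close to $f_*$, so $v:=f^0-F$ is close to $\bar z-\bar\zeta_*$ on $L$. Therefore we can pick $\zeta\in\partial\Omega^0$ such that
\begin{equation}
\label{eq:pos0}
2\re\big(v(z)(z-\zeta)\big)>|v(z)|^2,\qquad z\in L.
\end{equation}
Put $B(z):=\prod_j(z-\alpha_j)$. Let $J\subset\Omega^0$ be a smooth Jordan curve surrounding $L$ and all the $\alpha_j$, and let $D$ be the closure of its interior.

\smallskip
\emph{Step 2: a candidate for the direction of $P_n(T)\xi$.} In this step $T,\xi,k_z$ refer to $\Omega^0$. To a finite sum $e=\sum_i\beta_ik_{a_i}$, $a_i\in\Omega^0$, we attach
\begin{gather*}
\kappa(z):=\ip{k_z}e,\qquad R(z):=\sum_i\frac{\beta_i}{z-a_i},\\
u_z:=\sum_i\beta_i\frac{k_{a_i}-k_z}{z-a_i},\qquad\phi(z):=\ip{u_z}e.
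\end{gather*}
The functions $\kappa$, $u_z$, and $\phi$ are holomorphic in the domain. Clearly $(z-T)u_z=e$. Using Lemma~\ref{lem:k} for the first identity, we get
\begin{equation}
\label{eq:ids}
\ip{u_z}{\gamma_z}=\overline{\kappa(z)},\qquad\phi(z)+R(z)\kappa(z)=\sum_i\frac{\beta_i\kappa(a_i)}{z-a_i}.
\end{equation}
We claim that $e$ can be chosen so that
\begin{gather}
\label{eq:zeros}
\kappa/B\ \text{ is holomorphic and zero-free on }D,\\
\label{eq:pos}
2\re\big(v(z)\overline{\phi(z)}\big)>|v(z)|^2\|u_z\|^2,\qquad z\in L.
\end{gather}

Let $\Pi$ be the orthogonal projection onto the orthogonal complement of the vectors $k_{\alpha_j}$. It maps finite sums to finite sums. By Lemma~\ref{lem:k}, $\ip{k_z}{B(T)^*\xi}=B(z)$. Project $B(T)^*\xi$ onto the closed span of all the $k_z$, approximate the result by a finite sum, and apply $\Pi$. This gives a finite sum $e'$ such that $\ip{k_z}{e'}$ vanishes at each $\alpha_j$ and is close to $B(z)$ on $J$. By the maximum principle, $e'$ satisfies \eqref{eq:zeros}.

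Next let $a\to\zeta$ within $\Omega^0$ and put $\hat k_a:=k_a/\|k_a\|$. By \eqref{eq:H}, $\|k_a\|^2=H(a,a)\to\infty$. On the other hand, $|H(z,a)|\leq2/|z-a|^2$ since $|E|\leq2$. Hence $\ip{k_z}{\hat k_a}\to0$ uniformly on $D$. The $k_{\alpha_j}$ are eigenvectors with distinct eigenvalues, so they are linearly independent. It follows that $\hat k_a-\Pi\hat k_a$ is a combination of them whose coefficients tend to zero. Set
\[
e:=\Pi\hat k_a+\delta e',\qquad\delta>0.
\]
Then $e=\hat k_a+O(\delta)+o(1)$ and $u_z=\hat k_a/(z-\zeta)+O(\delta)+o(1)$, uniformly on $L$. So $\phi(z)$ and $\|u_z\|^2$ are close to $1/(z-\zeta)$ and $1/|z-\zeta|^2$. Thus \eqref{eq:pos} follows from \eqref{eq:pos0} when $\delta$ is small and $a$ is close to $\zeta$. For fixed $\delta$ we have $\kappa(z)\to\delta\ip{k_z}{e'}$ uniformly on $D$, and $\kappa(\alpha_j)=0$. So \eqref{eq:zeros} also holds for $a$ close to $\zeta$.

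We fix such an $e$, and we list the $\alpha_j$ among its points $a_i$.

\smallskip
\emph{Step 3: a candidate for $P_n$.} By \eqref{eq:zeros} and \eqref{eq:pos}, none of $\kappa,\phi,v$ vanishes on $L$. For $z\in L$ and $t\in\C$ put
\[
\Lambda(z,t):=\left\|\gamma_z+\left(\frac{t\phi(z)}{\kappa(z)}-v(z)\right)k_z-tu_z\right\|^2-1.
\]
By Lemma~\ref{lem:k}, $\Lambda(z,0)=|v(z)|^2\|k_z\|^2>0$. For $t=\kappa v/\phi$, it follows from \eqref{eq:ids} and \eqref{eq:pos} that
\[
\Lambda(z,t)=|t|^2\|u_z\|^2-2\re(t\bar\kappa)=\frac{|\kappa|^2}{|\phi|^2}\Big(|v|^2\|u_z\|^2-2\re(v\bar\phi)\Big)<0.
\]
Let $L'\subset L$ be a finite union of disjoint small closed squares, each contained in $A$ or disjoint from $A$, with $|L\setminus L'|<1/(2\ell)$. If the squares are small enough, uniform continuity provides for each of them a constant $t\neq0$ that gives $\Lambda(\cdot,t)$ either prescribed sign on it. By Runge's theorem with finitely many interpolation conditions, there is a polynomial $p_0$ without zeros on $L'$ such that
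\begin{gather}
\label{eq:signs}
\Lambda(z,1/p_0(z))>0\ \text{ on }L'\cap A,\qquad\Lambda(z,1/p_0(z))<0\ \text{ on }L'\setminus A,\\
\notag
c_jp_0(\alpha_j)+\phi(\alpha_j)/\kappa'(\alpha_j)=0,\qquad1\leq j\leq d.
\end{gather}
The last conditions say that $p_0F+\phi/\kappa$ is holomorphic on $D$. By Hilbert's lemniscate theorem we can also fix a polynomial $\theta$ with $|\theta|<1$ on $L$ and $|\theta|\geq2$ on and outside $J$.

\smallskip
\emph{Step 4: the fixed point.} Let $U\ni\infty$ be the exterior of a Jordan curve in $\Omega^0$ that surrounds $D$ and all the $a_i$. Consider the ball
\[
\mathcal B:=\{G\in H^\infty(U):~G(\infty)=0,\ \|G\|_\infty\leq\sigma\},
\]
where $\sigma>0$ is small. For $G\in\mathcal B$ put
\[
F_G(z):=F(z)-\frac{G_1}{z-\alpha_1},\qquad G_1:=\lim_{z\to\infty}zG(z).
\]
Lemma~\ref{lem:inv} provides a domain $\Omega^G$, depending continuously on $G$, whose Cauchy transform $f^G$ equals $F_G+G$ off $\Omega^G$.

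In the Hilbert space of $\Omega^G$, form the sum $\sum\beta_ik_{a_i}$ and project it onto the orthogonal complement of the vectors $k_{\alpha_j}$. Call the result $e_G$, and attach $\kappa_G,R_G,u_{G,z},\phi_G$ to it as in Step~2. By \eqref{eq:H}, the kernel $H$ depends continuously on $G$, uniformly on a neighborhood of $(D\cup\{a_i\})^2$. So the coefficients of $e_G$ and the functions $\kappa_G,\phi_G$ on $D$ depend continuously on $G$, and at $G=0$ they are those of Step~2. For small $\sigma$ they are bounded uniformly on $\mathcal B$, and $\kappa_G$ satisfies \eqref{eq:zeros} with a uniform lower bound.

Let $l_G$ be the polynomial of degree less than $d$ for which $(p_0+l_G)F_G+\phi_G/\kappa_G$ is holomorphic on $D$. It exists because the residues of $F_G$ are non-zero for small $\sigma$. It depends continuously on $G$ and vanishes for $G=0$. Set
\[
p_G:=p_0+l_G+B\theta^N.
\]
For large $N$ this polynomial has degree $n:=d+N\deg\theta\geq\ell$. As $N\to\infty$, we have $p_G\to p_0+l_G$ on $L$, and $|p_G|\to\infty$ on and outside $J$, uniformly in $z$ and $G$. Define
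\[
\Phi(G)(z):=\frac{R_G(z)}{p_G(z)}+\frac1{2\pi i}\oint_J\frac{\phi_G(s)}{\kappa_G(s)p_G(s)}\,\frac{ds}{z-s},\qquad z\in U.
\]
The functions $\Phi(G)$ vanish at infinity, are holomorphic in a fixed neighborhood of $\overline U$, and tend to zero there as $N\to\infty$, uniformly in $G$. Hence, for large $N$, $\Phi$ maps $\mathcal B$ continuously into a compact subset of $\mathcal B$. By Schauder's theorem it has a fixed point $G$.

\smallskip
\emph{Step 5: identification of the approximant.} We now work with the domain $\Omega^G$, and we drop the index $G$ from $e,\kappa,R,u_z,\phi,p$. Let $r$ be the sum of the principal parts in $D$ of
\[
F_G+\frac\phi{\kappa p}=\frac{pF_G+\phi/\kappa}p.
\]
The last numerator is holomorphic on $D$, so $r=q/p$ with a polynomial $q$. The equation $G=\Phi(G)$ says that the Cauchy transform of $\Omega^G$ equals $(q+R)/p$ off $\Omega^G$. Moreover, $\kappa r-\phi/p$ is holomorphic in $\Omega^G$. This holds on $D$ because $\kappa F_G$ is holomorphic there, and off $D$ because $p$ has no zeros there.

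We apply Lemma~\ref{lem:rep} on a contour that surrounds $D$ and all the $a_i$. First,
\[
p(T)\xi=\frac1{2\pi i}\oint(q+R)(s)\,k_s\,ds=e.
\]
Second, for $0\leq j<n$,
\[
\ip{T^j\xi}e=\frac1{2\pi i}\oint s^j\Big(r+\frac Rp\Big)\kappa\,ds=\frac1{2\pi i}\oint s^j\,\frac{\phi+R\kappa}p\,ds=0.
\]
Indeed, by \eqref{eq:ids} the last integrand is rational, has no poles outside the contour, and is $O(s^{-2})$ at infinity.

Thus $p(T)\xi$ is orthogonal to $\mathcal K_n$, and it is non-zero by \eqref{eq:zeros}. So $T^n\xi\notin\mathcal K_n$, which implies that $\xi,\ldots,T^n\xi$ are linearly independent. Therefore $[b_{jl}]_{j,l\leq n}$ is invertible and $p$ is a constant multiple of $P_n$. For $z\in L'$, formula \eqref{eq:xn}, Lemma~\ref{lem:rep}, and the residue theorem give
\begin{align*}
x_n(z)&=\gamma_z-f^G(z)k_z-\frac1{p(z)}\,\frac1{2\pi i}\oint\frac{(q+R)(s)\,k_s}{z-s}\,ds\\
&=\gamma_z+\big(r(z)-f^G(z)\big)k_z-\frac{u_z}{p(z)}.
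\end{align*}
On $L$, the difference $r-F_G-\phi/(\kappa p)$ is a Cauchy integral of $\phi/(\kappa p)$ over $J$, so it tends to zero as $N\to\infty$. By Lemma~\ref{lem:k}, all scalar products among $\gamma_z,k_z,u_z$ are expressed through $H$ and the coefficients of $e$.

Consequently, if we take first $\sigma$ small and then $N$ large, $\|x_n(z)\|^2-1$ is as close as we wish to $\Lambda(z,1/p_0(z))$, uniformly on $L'$. By \eqref{eq:crit} and \eqref{eq:signs}, we then have $\Omega_n\cap L'=A\cap L'$. Since $|\Omega^G\setminus L'|<1/\ell$, the lemma is proved.
\end{proof}

\section{Some Operator Theory and Potential Theory}
\label{sec:op}

The facts in this section are known in substance. We state the basic theorem and derive from it the forms that were used above. General references are \cite{MP89,GP17}.

\subsection{The Resolvent Vectors}

The following combines the existence theorem of Carey and Pincus \cite{CP74} with Clancey's formula \cite{Cl84}; see also \cite{MP89} and \cite[Sec.~2]{GP19}. Our $T$ is the adjoint of the irreducible hyponormal operator whose principal function is the indicator of $\{\bar z:z\in\Omega\}$.

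\begin{thmC}
Let $\Omega$ be a non-empty bounded open set. There are a bounded Hilbert space operator $T$ with spectrum $\overline\Omega$ and a vector $\xi$ with the following properties. It holds that $TT^*-T^*T=\ip\cdot\xi\xi$. The equation $(z-T)\gamma=\xi$ is solvable for every $z\in\C$, and its solutions $\gamma_z$ of least norm satisfy
\begin{equation}
\label{eq:gram}
\ip{\gamma_z}{\gamma_w}=1-E(z,w),\qquad z,w\in\C.
\end{equation}
\end{thmC}

In particular, $\|\gamma_z\|\leq1$ and $|E|\leq2$. Expanding \eqref{eq:gram} at infinity in one or both variables, we get $\ip{\gamma_z}\xi=f(z)$ and $\ip{T^j\xi}{T^l\xi}=b_{jl}$.

The exponential transform of the disk $\{|s|<\rho\}$ equals $|z-w|^2/(\rho^2-z\bar w)$ for $z,w$ in this disk. If the disk contains $\overline\Omega$, it follows that $E(z,w)=|z-w|^2H(z,w)$ on $\Omega\times\Omega$, where
\begin{equation}
\label{eq:H}
H(z,w):=\frac1{\rho^2-z\bar w}\exp\left\{\frac1\pi\int_{\{|s|<\rho\}\setminus\Omega}\frac{dA(s)}{(s-z)(\bar s-\bar w)}\right\}.
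\end{equation}
This kernel is holomorphic in $z$ and anti-holomorphic in $w$.

\begin{lem}
\label{lem:k}
The map $z\mapsto\gamma_z$ is smooth in $\Omega$. Put $k_z:=\partial_{\bar z}\gamma_z$. Then $k_z$ and $\gamma_z-\bar zk_z$ are holomorphic in $\Omega$, and for $z,w\in\Omega$ it holds that
\begin{gather*}
\|\gamma_z\|=1,\qquad\ip{k_z}{\gamma_w}=(w-z)H(z,w),\qquad\ip{k_z}{k_w}=H(z,w),\\
Tk_z=zk_z,\qquad\ip{k_z}\xi=1,\qquad\gamma_z=(z-T)^*k_z.
\end{gather*}
\end{lem}

\begin{proof}
A map into a Hilbert space is smooth if its Gram kernel is smooth. The first line follows by differentiating $\ip{\gamma_z}{\gamma_w}=1-|z-w|^2H(z,w)$. One more differentiation gives $\|\partial_{\bar z}k_z\|=0$, whence the holomorphy claims. Applying $\partial_{\bar z}$ to $(z-T)\gamma_z=\xi$ and to $\ip{\gamma_z}\xi=f(z)$ gives the next two identities. Finally,
\[
(z-T)(z-T)^*k_z=(z-T)^*(z-T)k_z+\ip{k_z}\xi\xi=\xi.
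\]
The vector $(z-T)^*k_z$ is orthogonal to the kernel of $z-T$, so it is the solution of least norm.
\end{proof}

\subsection{Continuation Across Analytic Arcs}

The next lemma is a vector form of the analytic continuation of the exponential transform studied in \cite{GP98}.

\begin{lem}
\label{lem:cont}
Let $V\cap\partial\Omega$ be a free arc with Schwarz function $S$. The map equal to $\gamma_z$ on $V\setminus\Omega$ and to $\gamma_z-(\bar z-S(z))k_z$ on $V\cap\Omega$ is holomorphic in $V$.
\end{lem}

\begin{proof}
The map is holomorphic off the arc. By Morera's theorem, and since weak holomorphy implies holomorphy, it suffices to prove weak continuity at each point $z_0$ of the arc.

The integral $\int_\Omega|s-z_0|^{-2}dA$ diverges, so $\|\gamma_{z_0}\|=1$. Every weak limit point $\gamma$ of $\gamma_z$ as $z\to z_0$ satisfies $(z_0-T)\gamma=\xi$ and $\|\gamma\|\leq1$. Hence $\gamma=\gamma_{z_0}$.

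For $z\in\Omega$ let $\delta$ be the distance from $z$ to $\partial\Omega$. Splitting off the disk of radius $\delta$ about $z$, we get
\[
\delta^2H(z,z)=\exp\left\{-\frac1\pi\int_{\Omega\cap\{|s-z|>\delta\}}\frac{dA(s)}{|s-z|^2}\right\}.
\]
By Fatou's lemma this tends to zero as $z\to z_0$. Since $|\bar z-S(z)|=O(\delta)$, we obtain $\|(\bar z-S(z))k_z\|\to0$.
\end{proof}

\begin{lem}
\label{lem:rep}
Let $\Omega$ be bounded by an analytic Jordan curve. Let $J'\subset\Omega$ be a smooth Jordan curve such that $f|_O$ extends to a function $F$ holomorphic on and outside $J'$. Then, for every polynomial $p$ and every $z$ inside $J'$,
\[
\frac1{2\pi i}\oint_{J'}p(s)F(s)k_s\,ds=p(T)\xi,\qquad\frac1{2\pi i}\oint_{J'}\frac{F(s)k_s}{z-s}\,ds=\gamma_z-f(z)k_z.
\]
\end{lem}

\begin{proof}
The map $g_s:=\gamma_s-f(s)k_s$ is holomorphic in $\Omega$. In $\Omega$ near the boundary we have $f(s)-F(s)=\bar s-S(s)$. So, by Lemma~\ref{lem:cont}, $g_s+F(s)k_s$ is the continuation of $(s-T)^{-1}\xi$ from $O$ up to $J'$. We may therefore replace $F(s)k_s$ in the integrals by this continuation minus $g_s$. Cauchy's formula, applied outside and inside $J'$, gives the second identity and the first one for $p=1$. For general $p$ use $p(T)k_s=p(s)k_s$.
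\end{proof}

\subsection{Perturbation of the Cauchy Transform}

The last lemma is the classical local solvability of the inverse problem of the logarithmic potential, see \cite{Ch96}. We include a proof because continuous dependence is needed.

\begin{lem}
\label{lem:inv}
Let $\psi_0$ be univalent in a neighborhood of $\overline\D$. Suppose that the exterior Cauchy transform of $\psi_0(\D)$ extends to a holomorphic function $F$ in a neighborhood $U$ of $\overline\C\setminus\psi_0(\D)$. Let $G\in H^\infty(U)$ have small norm and satisfy $G(z)=O(z^{-2})$ at infinity. Then there is a map $\psi_G$, univalent near $\overline\D$, such that the Cauchy transform of $\psi_G(\D)$ equals $F+G$ off this domain. The map $G\mapsto\psi_G\in\sm$ is continuous and sends $0$ to $\psi_0$.
\end{lem}

\begin{proof}
Let $\mathcal W$ be the Banach algebra of series $\sum_{j\in\mathbb Z}w_j\tau^j$ on the unit circle with norm $\sum|w_j|\rho^{|j|}$, where $\rho>1$ is close to $1$. It is closed under complex conjugation. Let $\Pi_-$ be the projection onto the negative powers of $\tau$, and put $z_0:=\psi_0(0)$. We look for $\psi=\psi_0+\tau\psi_0'\omega$, where $\omega\in\ker\Pi_-$ has a real constant term, and for $\lambda\in\mathbb R$, such that
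\begin{equation}
\label{eq:ift}
\Pi_-\Big[\Big(\bar\psi-(F+G)\circ\psi-\frac{i\lambda}{\psi-z_0}\Big)\psi_0'\Big]=0.
\end{equation}
By the holomorphic functional calculus in $\mathcal W$, the left-hand side is a smooth function of $(\omega,\lambda,G)$ near the origin. It vanishes at the origin, since $F-S$ is holomorphic on $\psi_0(\overline\D)$, where $S$ is the Schwarz function of the boundary.

On the circle, $(S'\circ\psi_0)\psi_0'=-\tau^{-2}\overline{\psi_0'}$. So the derivative with respect to $(\omega,\lambda)$ at the origin is
\[
(\omega,\lambda)\mapsto\Pi_-\big[2\tau^{-1}|\psi_0'|^2\re\omega\big]-i\lambda\tau^{-1}.
\]
The function $|\psi_0'|^2$ is invertible in $\mathcal W$, so $|\psi_0'|^2\re\omega$ runs bijectively over the real-valued elements of $\mathcal W$. Such an element is determined by its coefficients of index $j\leq0$, subject only to the constant term being real. Hence the derivative is an isomorphism onto $\Pi_-\mathcal W$. The implicit function theorem yields a solution of \eqref{eq:ift} that depends continuously on $G$.

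Equation \eqref{eq:ift} says that $\bar s-F(s)-G(s)-i\lambda/(s-z_0)$ extends holomorphically from the boundary of $\psi(\D)$ to its interior. By Stokes' theorem, the exterior Cauchy transform of $\psi(\D)$ is therefore
\[
\frac1{2\pi i}\oint_{\partial\psi(\D)}\frac{\bar s\,ds}{z-s}=F(z)+G(z)+\frac{i\lambda}{z-z_0}.
\]
The coefficient of $1/z$ at infinity is real on the left and in $F$, being an area divided by $\pi$. Hence $\lambda=0$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AS76} D.~Aharonov and H.~S. Shapiro, Domains on which analytic functions satisfy quadrature identities, \emph{J. Analyse Math.} 30 (1976), 39--73.

\bibitem{CP74} R.~W. Carey and J.~D. Pincus, An exponential formula for determining functions, \emph{Indiana Univ. Math. J.} 23 (1974), 1031--1042.

\bibitem{Ch96} V.~G. Cherednichenko, \emph{Inverse Logarithmic Potential Problem}, VSP, Utrecht, 1996.

\bibitem{Cl84} K.~F. Clancey, A kernel for operators with one-dimensional self-commutator, \emph{Integral Equations Operator Theory} 7 (1984), 441--458.

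\bibitem{GHMP00} B.~Gustafsson, C.~He, P.~Milanfar, and M.~Putinar, Reconstructing planar domains from their moments, \emph{Inverse Problems} 16 (2000), 1053--1070.

\bibitem{GP98} B.~Gustafsson and M.~Putinar, An exponential transform and regularity of free boundaries in two dimensions, \emph{Ann. Scuola Norm. Sup. Pisa Cl. Sci.} (4) 26 (1998), 507--543.

\bibitem{GP07} B.~Gustafsson and M.~Putinar, Selected topics on quadrature domains, \emph{Physica D} 235 (2007), 90--100.

\bibitem{GP17} B.~Gustafsson and M.~Putinar, \emph{Hyponormal Quantization of Planar Domains}, Lecture Notes in Math. 2199, Springer, 2017.

\bibitem{GP19} B.~Gustafsson and M.~Putinar, A field theoretic operator model and Cowen--Douglas class, arXiv:1810.12409.

\bibitem{GPSS09} B.~Gustafsson, M.~Putinar, E.~B. Saff, and N.~Stylianopoulos, Bergman polynomials on an archipelago: estimates, zeros and shape reconstruction, \emph{Adv. Math.} 222 (2009), 1405--1460.

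\bibitem{KN06} D.~Khavinson and G.~Neumann, On the number of zeros of certain rational harmonic functions, \emph{Proc. Amer. Math. Soc.} 134 (2006), 1077--1085.

\bibitem{LP15} J.-B. Lasserre and M.~Putinar, Reconstruction of algebraic-exponential data from moments, arXiv:1401.6831.

\bibitem{MP89} M.~Martin and M.~Putinar, \emph{Lectures on Hyponormal Operators}, Birkh\"auser, Basel, 1989.

\bibitem{Ne96} V.~Nestoridis, Universal Taylor series, \emph{Ann. Inst. Fourier} 46 (1996), 1293--1306.

\bibitem{Pu96} M.~Putinar, Extremal solutions of the two-dimensional $L$-problem of moments, \emph{J. Funct. Anal.} 136 (1996), 331--364.

\bibitem{Pu02} M.~Putinar, On a diagonal Pad\'e approximation in two complex variables, \emph{Numer. Math.} 93 (2002), 131--152.

\bibitem{St97} H.~Stahl, The convergence of Pad\'e approximants to functions with branch points, \emph{J. Approx. Theory} 91 (1997), 139--204.

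\bibitem{ST92} H.~Stahl and V.~Totik, \emph{General Orthogonal Polynomials}, Cambridge University Press, 1992.

\bibitem{Wa74} H.~Wallin, The convergence of Pad\'e approximants and the size of the power series coefficients, \emph{Applicable Anal.} 4 (1974), 235--251.

\end{thebibliography}

\end{document}
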